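\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introdefn}[introthm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfO}{\mathbf{O}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
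\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title[Finite multiplicities for $\Xi$-spherical spaces]{An elementary proof of finite multiplicities for $\Xi$-spherical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multiplicity, nilpotent orbit, moment map, Schwartz space, invariant distribution.}
\subjclass[2020]{22E46, 22E45, 14L30, 46F10}

\begin{abstract}
Let $X$ be a real algebraic $G$-manifold. Aizenbud and Gourevitch proved that an admissible representation of $G$ has finite multiplicity in the Schwartz space $\Sc(X)$ if $X$ is spherical relative to the associated variety of its annihilator. Their proof rests on the Bernstein--Kashiwara theorem on holonomic D-modules. We give a short proof, in the same generality, that uses no D-modules. On an affine chart, the relevant distributions are determined by finitely many moments against a suitable weight $e^{-f}$, and this is shown by induction on the degree of a polynomial.
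\end{abstract}

\maketitle

\section{Introduction}

Let $\bfX$ be a smooth equidimensional variety with an action of a reductive group $\bfG$, all defined over $\R$. Write $G$ and $X$ for the real points, $\fg$ for the complex Lie algebra of $\bfG$, and $\mu:T^*\bfX\to\fg^*$ for the moment map. The following notion is due to Aizenbud and Gourevitch.

\begin{introdefn}[\cite{AG}]\label{def:sph}
Let $\Xi\subset\fg^*$ be a union of nilpotent orbits. The variety $\bfX$ is \emph{$\Xi$-spherical} if every orbit $\bfO\subset\Xi$ satisfies
$$\dim\mu^{-1}(\bfO)\le\dim\bfX+\tfrac12\dim\bfO .$$
\end{introdefn}

Let $\cM(G)$ be the category of Casselman--Wallach representations of $G$, and let $\Sc(X)$ be the Schwartz space of $X$. For $\Sigma\subset\cU(\fg)$, let $\cV(\Sigma)\subset\fg^*$ be the common zero set of the principal symbols of the non-zero elements of $\Sigma$. Our purpose is to give a simpler proof of the main theorem of \cite{AG}.

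\begin{introthm}[See Corollary \ref{cor:fin} and Remark \ref{rem:disc} below]\label{int:fin}
If $\pi\in\cM(G)$ and $\bfX$ is $\cV(\Ann\pi)$-spherical, then
$$\dim\Hom_G(\Sc(X),\pi)<\infty .$$
\end{introthm}

The proof covers the general form of this theorem, \cite[Theorem 4.2.1 and Corollary 4.2.2]{AG}. Thus $\bfX$ need not be homogeneous, $\bfG$ need not be reductive, twisted bundles and finite covers are allowed, and the quotient of the Schwartz space by the annihilator is shown to be admissible.

We treat one $K$-type at a time, and apply the following statement.

\begin{introthm}[See Theorem \ref{thm:dist} below]\label{int:dist}
Let $\Sigma\subset\cU(\fg)$ satisfy $\dim\mu^{-1}(\cV(\Sigma))\le\dim\bfX$. Then the continuous functionals on $\Sc(X)$ that vanish on $\Sigma\cdot\Sc(X)$ form a finite-dimensional space.
\end{introthm}

On an affine chart this becomes a question about tempered distributions on $\R^N$, which is answered by the next theorem.

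\begin{introthm}[See Theorem \ref{thm:mom} below]\label{int:mom}
Let $P_j$ be differential operators on $\R^N$ with polynomial coefficients, whose principal symbols cut out a subvariety of $\C^{2N}$ of dimension at most $N$. Then there are a positive definite form $f$ and an integer $k$ such that every tempered distribution $\ell$ satisfying $\ell\circ P_j=0$ for all $j$ is determined by the numbers $\ell(x^\alpha e^{-f})$, $|\alpha|<k$.
\end{introthm}

The idea is to take $f$ generic and of large degree. On functions $he^{-f}$ with $h$ a polynomial, a differential operator then acts, up to terms of lower degree, as multiplication by a form. The resulting forms have no common zero other than the origin, so the Nullstellensatz lets us lower the degree of $h$ until it is less than $k$.

\subsection{An example}
Let $G=\R^\times$ act on $X=\R$. A homogeneous distribution satisfies $\ell\circ(x\partial-s)=0$ for some $s\in\C$. Since
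$$(x\partial-s)(x^ne^{-x^2})=\big(-2x^{n+2}+(n-s)x^n\big)e^{-x^2},$$
all the numbers $\ell(x^ne^{-x^2})$, and hence $\ell$ itself, are determined by the first two. The leading coefficient depends on neither $n$ nor $s$. In particular, distributions supported on the closed orbit need no separate treatment.

\subsection{Related results}
The proof in \cite{AG} has two parts. The first transfers the problem to $G/K\times X$, using Frobenius reciprocity for Schwartz induction and the kernel theorem. It then produces a holonomic D-module there. For this one needs $\bfG/\bfK$ to satisfy Definition \ref{def:sph}, which is deduced from Vinberg's work on complexity and from the Lagrangian property of $\bfO\cap\fb^\bot$ for a Borel subalgebra $\fb$. The second part is the Bernstein--Kashiwara theorem: a holonomic module has a finite-dimensional space of tempered solutions.

The first part can be shortened by known ideas. Ginzburg \cite{Gin} and Li \cite[\S3]{Li} use $\fk$-finiteness to bound characteristic varieties on a homogeneous space itself. We follow them in \S\ref{sec:geo}, where the input is a lemma of Kostant and Rallis \cite{KR}. The same count of dimensions is used for homogeneous spaces in \cite[\S2.3]{AG}.

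The analytic difficulty lies in the second part. Kashiwara's approach to it goes back to \cite{Kas}. The shortest earlier proof that we know is Bernstein's, written out by Aizenbud, Gourevitch and Minchenko in \cite[\S3]{AGM}. It uses the preservation of holonomicity under closed embeddings, the comparison of the order filtration with the Bernstein filtration, the Weil representation, and the structure of D-modules that are coherent over the structure sheaf. None of these is needed here: the case of the Bernstein--Kashiwara theorem that we require is Theorem \ref{thm:mom}, and we prove it from scratch. For homogeneous $\bfX$ there is also a proof through Yamashita's criterion \cite{Yam}, see \cite[\S1.1]{AG}. That argument does not treat derivatives transversal to an orbit, so it does not give Theorem \ref{int:fin} for general $\bfX$.

Our proof of Theorem \ref{int:mom} borrows from several sources. The generic weight plays the role of the generic symplectic transformation in Bernstein's argument. Giving the derivatives a large weight relative to the coordinates is a standard device for Gr\"obner deformations \cite[Chapter 1]{SST}. The lowering of degrees is modelled on the Griffiths--Dwork reduction \cite{Dw,Gri}, of which an algorithmic extension to holonomic systems is given in \cite{BCL}. Pairings of holonomic distributions with Gaussians are studied, for example, in \cite{KT}. What appears to be new is that for a generic $f$ of large degree the leading terms alone complete the reduction, which gives finiteness directly.

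Besides textbook algebraic geometry, Lie theory and Fourier analysis, we quote three facts, all of which are used in \cite{AG} as well: the finiteness of the set of nilpotent orbits, two basic properties of Schwartz functions (\S\ref{subsec:distprel}), and Harish-Chandra's criterion for finite generation (Theorem \ref{thm:HC}).

\subsection{Structure of the paper}
In \S\ref{sec:geo} we turn $\Xi$-sphericity into the dimension bound required by Theorem \ref{int:dist}. In \S\ref{sec:dist} we prove Theorems \ref{int:mom} and \ref{int:dist}. In \S\ref{sec:rep} we deduce Theorem \ref{int:fin}.

\section{Geometry}\label{sec:geo}

\subsection{Preliminaries and notation}
In the rest of the paper $\bfG=\bfM\ltimes\bfU$ is a connected linear algebraic group over $\R$, with Levi subgroup $\bfM$ and unipotent radical $\bfU$. The $\bfG$-variety $\bfX$ is smooth, equidimensional and defined over $\R$. Lie algebras are complexified, and dimensions of varieties are complex dimensions, with $\dim\emptyset=-\infty$.

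Each $y\in\fg$ defines a vector field $v_y$ on $\bfX$, and the moment map is given by $\mu(x,\eta)(y)=\eta(v_y(x))$. We identify $\fm^*$ with $\fu^\bot\subset\fg^*$, on which $\bfU$ acts trivially. The nilpotent cone $\cN\subset\fm^*$ is the common zero set of the homogeneous $\bfM$-invariant polynomials of positive degree. It is a finite union of orbits \cite{Kos}. Definition \ref{def:sph} applies without change to invariant subsets $\Xi\subset\cN$.

Fix a complexified Cartan decomposition $\fm=\fk\oplus\fp$. Thus $[\fk,\fk]$ and $[\fp,\fp]$ lie in $\fk$. Let $\fk^\bot\subset\fg^*$ be the annihilator of $\fk$.

\subsection{The dimension bound}

\begin{prop}\label{prop:dim}
If $\Xi\subset\cN$ is $\bfG$-invariant and $\bfX$ is $\Xi$-spherical, then
$$\dim\mu^{-1}(\Xi\cap\fk^\bot)\le\dim\bfX .$$
\end{prop}

We first recall the following lemma, together with its proof.

\begin{lemma}[\cite{KR}]\label{lem:half}
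Every orbit $\bfO\subset\fm^*$ satisfies $\dim(\bfO\cap\fk^\bot)\le\frac12\dim\bfO$.
\end{lemma}

\begin{proof}
Let $\lambda\in\bfO\cap\fk^\bot$, so that $T_\lambda\bfO=\fk\cdot\lambda+\fp\cdot\lambda\subset\fm^*$. Since $\lambda$ kills $[\fk,\fk]$ and $[\fp,\fp]$, the elements of $\fk\cdot\lambda$ vanish on $\fk$, and those of $\fp\cdot\lambda$ vanish on $\fp$. Hence the sum is direct, and $T_\lambda\bfO\cap\fk^\bot=\fk\cdot\lambda$. The dimension of each summand is the rank of the pairing $(y,z)\mapsto\lambda([y,z])$ on $\fk\times\fp$. So every Zariski tangent space of $\bfO\cap\fk^\bot$ has dimension at most $\frac12\dim\bfO$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dim}]
Let $\bfO$ be one of the finitely many orbits in $\Xi$. By equivariance, every fiber of $\mu$ over $\bfO$ has dimension
$$\dim\mu^{-1}(\bfO)-\dim\bfO\le\dim\bfX-\tfrac12\dim\bfO .$$
With Lemma \ref{lem:half} this gives $\dim\mu^{-1}(\bfO\cap\fk^\bot)\le\dim\bfX$.
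\end{proof}

\section{Invariant distributions and weighted moments}\label{sec:dist}

\subsection{Preliminaries and notation}\label{subsec:distprel}

\subsubsection{Operators}
Fix $N,r\ge1$. By an \emph{operator} we mean a differential operator on $\C^r$-valued functions on $\R^N$ whose coefficients are matrices of complex polynomials. Let $p\in\C[x,\xi]$ be homogeneous of degree $m$ in $\xi$, possibly zero. Write $p(x,\partial)$ for the corresponding operator, with the coefficients placed on the left. An operator $P$ has \emph{scalar symbol} $p$ if $P-p(x,\partial)\Id$ has order less than $m$. Scalar symbols multiply under composition, and those of the same degree add.

A \emph{form} is a homogeneous polynomial in $x$. A real form is \emph{positive definite} if it is positive on $\R^N\setminus\{0\}$.

\subsubsection{Schwartz sections}
From now on $G$ is any finite cover of an open subgroup of $\bfG(\R)$, and $X=\bfX(\R)$. We fix a twisted algebraic bundle $\cE=\cE'\otimes\sigma$ on $X$. Here $\cE'$ is an algebraic $\bfG$-equivariant vector bundle and $\sigma$ is a smooth finite-dimensional representation of $G$. We use two properties of the Fr\'echet space $\Sc(X,\cE)$ of complex Schwartz sections \cite[\S\S4--5]{AG08}.
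\begin{enumerate}[(S1)]
\item If $X$ is covered by finitely many Zariski open sets $V_i$, then extension by zero is a continuous surjection $\bigoplus_i\Sc(V_i,\cE)\to\Sc(X,\cE)$.
\item If $V\subset\R^N$ is a closed algebraic submanifold, then restriction is a continuous surjection $\Sc(\R^N)\to\Sc(V)$.
\end{enumerate}
For $\Sigma\subset\cU(\fg)$, let $\Sc^*(X,\cE)^\Sigma$ be the space of continuous functionals on $\Sc(X,\cE)$ that vanish on $D\cdot\Sc(X,\cE)$ for all $D\in\Sigma$. We write $\gr D\in S(\fg)$ for the principal symbol of a non-zero $D\in\cU(\fg)$.

\subsection{Distributions on affine space}

\begin{thm}\label{thm:mom}
Let $\{P_j\}$ be a family of operators with scalar symbols $p_j$. Assume that the common zero set of the $p_j$ in $\C^{2N}$ has dimension at most $N$. Let $L$ be the space of continuous functionals $\ell$ on $\Sc(\R^N,\C^r)$ such that $\ell\circ P_j=0$ for all $j$.

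Then there are a positive definite form $f$ and an integer $k$ such that every $\ell\in L$ is determined by its values on the functions $he^{-f}$, where $h\in\C[x]^r$ and $\deg h<k$. In particular, $\dim L<\infty$.
\end{thm}

Two lemmas about the weight $e^{-f}$ are needed. The second is classical.

\begin{lemma}\label{lem:generic}
Let $Z\subset\C^N\times\C^N$ be a closed subvariety of dimension at most $N$, stable under scaling each factor separately. For every odd $T\ge1$ there is a positive definite form $f$ of degree $T+1$ such that $(x,-df(x))\notin Z$ for all non-zero $x\in\C^N$.
\end{lemma}

\begin{proof}
Let $F$ be the space of complex forms of degree $T+1$, and let
$$W=\{(x,f)\in(\C^N\setminus\{0\})\times F \mid (x,-df(x))\in Z\}.$$
For $x\ne0$ the linear map $f\mapsto df(x)$ from $F$ to $\C^N$ is onto: in coordinates with $x=(1,0,\dots,0)$, use the forms $x_1^Tx_i$. Hence the non-empty fibers of the natural map $W\to Z$ have dimension $\dim F-N$, and $\dim W\le\dim F$. The fibers of the projection $W\to F$ are stable under scaling $x$, so they have no isolated points. Therefore the image of $W$ lies in a proper closed subvariety of $F$. The positive definite forms make up a non-empty open set of real points of $F$, so one of them lies outside this subvariety.
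\end{proof}

\begin{lemma}\label{lem:dense}
Let $f$ be a positive definite form of degree at least $2$. If a tempered distribution $\ell$ on $\R^N$ vanishes on $he^{-f}$ for all polynomials $h$, then $\ell=0$.
\end{lemma}

\begin{proof}
Since $f$ grows at least quadratically, for each $\zeta\in\R^N$ the series $\sum_n(i\langle\zeta,x\rangle)^ne^{-f}/n!$ converges in $\Sc(\R^N)$. So $\ell(e^{i\langle\zeta,x\rangle}e^{-f})=0$ for all $\zeta$, which says that the Fourier transform of $e^{-f}\ell$ is zero. Thus $e^{-f}\ell=0$, and $\ell$ vanishes on the dense subspace $C_c^\infty(\R^N)=e^{-f}C_c^\infty(\R^N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mom}]
\emph{Step 1. Choice of the equations.}
Let $\fa\subset\C[x,\xi]$ be the ideal generated by the $p_j$. For a non-zero polynomial $q$, let $\bar q$ be its component of top total degree, and let $\bar\fa$ be the ideal generated by the $\bar q$ with $q\in\fa$. The rings $\C[x,\xi]/\fa$ and $\C[x,\xi]/\bar\fa$ have the same Hilbert function for the filtration by degree. So the zero set $Z$ of $\bar\fa$ has dimension at most $N$ (see \cite[Chapter 9, \S3]{CLO}).

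The $\xi$-homogeneous components of any $q\in\fa$ lie in $\fa$, and $\bar q$ is the sum of the top parts of some of them. Hence $\bar\fa$ has generators $\bar q_1,\dots,\bar q_s$, where $q_i\in\fa$ is homogeneous in $\xi$, say of degree $m_i$. Then $\bar q_i$ is also homogeneous in $x$, say of degree $a_i$. In particular, $Z$ is stable under scaling $x$ and $\xi$ separately.

Write $q_i$ as a finite sum $\sum_jp_jb_{ij}$, with $b_{ij}$ homogeneous in $\xi$ of the complementary degree, and put $Q_i=\sum_jP_j\circ b_{ij}(x,\partial)$. Then $Q_i$ has scalar symbol $q_i$, and $\ell\circ Q_i=0$ for all $\ell\in L$.

\smallskip
\emph{Step 2. Choice of $f$ and $k$.}
Fix an odd $T$ greater than the degrees of all the coefficients of $Q_1,\dots,Q_s$, and take $f$ as in Lemma \ref{lem:generic}. The forms
$$g_i(x)=\bar q_i(x,-df(x)),\qquad\text{of degree } d_i=a_i+Tm_i,$$
have no common zero in $\C^N\setminus\{0\}$. By the Nullstellensatz there is a $k$ such that the ideal $(g_1,\dots,g_s)$ contains all forms of degree at least $k$.

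\smallskip
\emph{Step 3. The leading term.}
We claim that for every $h\in\C[x]^r$ homogeneous of degree $n$,
\begin{equation}\label{eq:lead}
e^{f}Q_i(he^{-f})=g_ih+(\text{a polynomial of degree}<d_i+n).
\end{equation}
Indeed, $e^f\partial^\beta(he^{-f})$ is the sum of $(-df)^\beta h$ and a polynomial of degree less than $T|\beta|+n$. So a term $c(x)\partial^\beta$ of $Q_i$ contributes a polynomial of degree at most $\deg c+T|\beta|+n$. If $|\beta|<m_i$, this is less than $Tm_i+n\le d_i+n$, because $\deg c<T$. The terms with $|\beta|=m_i$ add up to $q_i(x,\partial)\Id$. Their coefficients have degree at most $a_i$, and their contribution in degree $d_i+n$ is $g_ih$.

\smallskip
\emph{Step 4. Induction on the degree.}
Suppose that $\ell\in L$ vanishes on $he^{-f}$ whenever $\deg h<n$, for some $n\ge k$. Let $h\in\C[x]^r$ be homogeneous of degree $n$. By Step 2 we can write $h=\sum_ig_ih_i$, with $h_i$ homogeneous of degree $n-d_i$ or zero. By \eqref{eq:lead},
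$$he^{-f}=\sum_iQ_i(h_ie^{-f})+h'e^{-f},\qquad\deg h'<n .$$
Hence $\ell(he^{-f})=0$. By induction, an $\ell\in L$ that vanishes on $he^{-f}$ for $\deg h<k$ does so for all $h$. Lemma \ref{lem:dense}, applied to each component, then gives $\ell=0$.
\end{proof}

\subsection{Distributions on \texorpdfstring{$\bfG$}{G}-manifolds}

\begin{thm}\label{thm:dist}
If $\Sigma\subset\cU(\fg)$ satisfies $\dim\mu^{-1}(\cV(\Sigma))\le\dim\bfX$, then $\Sc^*(X,\cE)^\Sigma$ is finite-dimensional.
\end{thm}

\begin{proof}
Cover $X$ by the real points of finitely many affine open subvarieties of $\bfX$, defined over $\R$, on which $\cE'$ is trivial. Let $\bfV$ be one of them, and let $V=\bfV(\R)$. By (S1) it is enough to show that the restrictions to $\Sc(V,\cE)$ of the elements of $\Sc^*(X,\cE)^\Sigma$ form a finite-dimensional space. Trivialize $\cE$ on $V$ and embed $\bfV$, over $\R$, as a closed subvariety of $\C^N$ with $N\ge1$. By (S2), the restriction $\res:\Sc(\R^N,\C^r)\to\Sc(V,\cE)$ is onto.

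Let $y$ run through a basis of $\fg$. It acts on $\Sc(V,\cE)$ as $-v_y+B_y$, where $B_y$ is a matrix of regular functions on $\bfV$; the twist $\sigma$ only adds a constant matrix. Extend the regular functions $v_y(x_i)$ to polynomials $c_{y,i}$, extend $B_y$ to a polynomial matrix $\widetilde B_y$, and put
$$\widetilde y=-\sum_ic_{y,i}\,\partial_i+\widetilde B_y .$$
By the chain rule, $\res\circ\,\widetilde y=y\circ\res$. Write each non-zero $D\in\Sigma$ in the Poincar\'e--Birkhoff--Witt basis and replace every $y$ by $\widetilde y$. This gives an operator $\widetilde D$ with $\res\circ\widetilde D=D\circ\res$. It has a scalar symbol, whose value at a point $(x,\xi)$ with $x\in\bfV$ is
$$(\gr D)\big(-\mu(x,\xi|_{T_x\bfV})\big).$$

Consider the family consisting of the operators $\widetilde D$ and of the operators of multiplication by polynomials that vanish on $\bfV$. The common zero set of their symbols is
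$$\big\{(x,\xi)\mid x\in\bfV,\ (x,\xi|_{T_x\bfV})\in\mu^{-1}(\cV(\Sigma))\big\}.$$
It maps to $\mu^{-1}(\cV(\Sigma))$ with fibers of dimension at most $N-\dim\bfX$, so its dimension is at most $N$. For $\ell\in\Sc^*(X,\cE)^\Sigma$, the functional $\ell\circ\res$ vanishes on the image of every operator in the family, and it determines $\ell|_{\Sc(V,\cE)}$. Now apply Theorem \ref{thm:mom}.
\end{proof}

\section{Representation theory}\label{sec:rep}

\subsection{Preliminaries}
Let $M\subset G$ be the preimage of $\bfM(\R)$, and let $K\subset M$ be the maximal compact subgroup with complexified Lie algebra $\fk$. Let $\fz(\fm)$ be the center of $\cU(\fm)$. It commutes with $K$, since $\bfM$ is connected. A \emph{Harish-Chandra module} is an $(\fm,K)$-module that is finitely generated over $\fm$ and has finite-dimensional $K$-isotypic components.

As in \cite{AG}, the category $\cM(G)$ consists of the smooth nuclear Fr\'echet representations $\pi$ of $G$ of moderate growth such that the $K$-finite vectors of $\pi$ form a Harish-Chandra module, and the annihilator of $\pi$ in $\cU(\fu)$ has finite codimension. Morphisms are continuous. In any Fr\'echet representation of $K$ the $K$-finite vectors are dense, and each isotypic component is the image of a continuous $K$-equivariant projection.

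\begin{thm}[Harish-Chandra; see {\cite[Corollary 5.8]{Cas}, \cite[\S4.2]{Wal}}]\label{thm:HC}
Let $H$ be an $(\fm,K)$-module with finite-dimensional isotypic components. If an ideal of finite codimension in $\fz(\fm)$ annihilates $H$, then $H$ is finitely generated.
\end{thm}

Since $\bfG$ is connected, every two-sided ideal $I\subset\cU(\fg)$ is $\bfG$-stable. So $\cV(I)$ is $\bfG$-invariant, and $G$ acts on
$$\Sc(X,\cE)_I:=\Sc(X,\cE)\big/\,\overline{I\cdot\Sc(X,\cE)} .$$

\subsection{Main results}

\begin{thm}\label{thm:fin}
Let $I\subset\cU(\fg)$ be a two-sided ideal whose intersections with $\fz(\fm)$ and $\cU(\fu)$ have finite codimension in these algebras. Then $\cV(I)\subset\cN$. If $\bfX$ is $\cV(I)$-spherical, then the $K$-finite vectors of $\Sc(X,\cE)_I$ form a Harish-Chandra module.
\end{thm}

Smoothness, nuclearity and moderate growth pass from $\Sc(X,\cE)$ to its Hausdorff quotients. So this is the assertion $\Sc(X,\cE)_I\in\cM(G)$ of \cite[Theorem 4.2.1]{AG}.

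\begin{proof}
Let $D\in\cU(\fg)$ have positive degree, and suppose that a set $\Sigma\subset\cU(\fg)$ contains a non-zero polynomial in $D$. The symbol of this polynomial is a non-zero multiple of a power of $\gr D$, so
\begin{equation}\label{eq:van}
\gr D\ \text{ vanishes on }\ \cV(\Sigma).
\end{equation}
Take $\Sigma=I$, and let $D$ be an element of $\fu$ or the symmetrization of a homogeneous invariant of positive degree in $S(\fm)$. This shows that $\cV(I)\subset\cN$.

Put $\Pi=\Sc(X,\cE)_I$. Let $\rho$ be an irreducible representation of $K$, and let $\Pi_\rho$ be the corresponding isotypic component. Let $J\subset\cU(\fk)$ be the annihilator of $\rho$, and put $\Sigma=I\cup J$. The continuous surjection $\Sc(X,\cE)\to\Pi\to\Pi_\rho$ is $\fk$-equivariant, so it kills $J\cdot\Sc(X,\cE)$. It also kills $I\cdot\Sc(X,\cE)$. Therefore the continuous dual of $\Pi_\rho$ embeds into $\Sc^*(X,\cE)^\Sigma$.

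Since $J$ has finite codimension in $\cU(\fk)$, we can apply \eqref{eq:van} to the elements of $\fk$. This gives $\cV(\Sigma)\subset\cV(I)\cap\fk^\bot$. By Proposition \ref{prop:dim} and Theorem \ref{thm:dist}, the space $\Sc^*(X,\cE)^\Sigma$ is finite-dimensional. Hence so is $\Pi_\rho$, by the Hahn--Banach theorem. Finally, $I\cap\fz(\fm)$ annihilates $\Pi$, and Theorem \ref{thm:HC} gives finite generation.
\end{proof}

\begin{cor}\label{cor:fin}
Let $\Xi\subset\cN$ be $\bfG$-invariant, and let $\bfX$ be $\Xi$-spherical. If $\pi\in\cM(G)$ and $\cV(\Ann\pi)\subset\Xi$, then
$$\dim\Hom_G(\Sc(X,\cE),\pi)<\infty .$$
\end{cor}

\begin{proof}
For a finite set $A$ of $K$-types, a subscript $A$ will denote the sum of the corresponding isotypic components. Put $I=\Ann\pi$. The $K$-finite vectors of $\pi$ are generated over $\fm$ by some $\pi_B$ with $B$ finite. So $I\cap\fz(\fm)$ is the kernel of $\fz(\fm)\to\End(\pi_B)$, and has finite codimension. The same holds for $I\cap\cU(\fu)$ by definition. Thus Theorem \ref{thm:fin} applies to $\Pi=\Sc(X,\cE)_I$, and the $K$-finite vectors of $\Pi$ are generated by some finite-dimensional $\Pi_A$.

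Every morphism $\Sc(X,\cE)\to\pi$ factors through $\Pi$. By density it is determined by the induced map $\Pi_A\to\pi_A$, and both of these spaces are finite-dimensional.
\end{proof}

\begin{rem}\label{rem:disc}
Theorem \ref{int:fin} for a disconnected reductive $\bfG$ follows from the connected case. Indeed, $\bfG^0(\R)$ has finite index in $G$, so the restriction of $\pi$ to it is a Casselman--Wallach representation with the same annihilator. Each $\bfG^0$-orbit in a $\bfG$-orbit $\bfO$ has dimension $\dim\bfO$, so $\bfX$ remains $\cV(\Ann\pi)$-spherical for $\bfG^0$. Passing to a subgroup can only enlarge the space of morphisms.
\end{rem}

\end{document}
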